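# Chaotic interwell oscillations from arbitrarily weak quantum noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bag and Ray found numerically that the auxiliary Hamiltonian of the weak-noise Wigner equation makes a driven double-well oscillator hop between its wells. We prove that the effect has no noise threshold. For every driving frequency and every sufficiently small nonzero amplitude, classically confined periodic orbits of the two wells are joined by a transverse heteroclinic cycle of the auxiliary flow. Trajectories starting with arbitrarily weak noise therefore hop chaotically or periodically, with prescribed residence times. For every amplitude we also determine the earliest barrier-crossing time at noise level $\delta$. It is of order $1/\delta$ on a KAM curve, and $\Lambda^{-1}\ln(1/\delta)+O(1)$ on a periodic orbit with instability exponent $\Lambda$.

---

Invariant tori are absolute barriers to the classical motion of a driven oscillator, and a central question of quantum-classical correspondence is how they are bypassed. Bag and Ray [1] described weak quantum noise by an additional Hamiltonian degree of freedom. For a few initial conditions, they observed that it causes chaotic or regular hopping between two wells. Related numerical work on complex trajectories found hopping in a static double well [2], and time scales inversely proportional to the initial imaginary part in nonintegrable systems [3].

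The strongest rigorous result concerns maps. Any two saddles of a complex Hénon map have a transverse heteroclinic connection [4], a fact that underlies the theory of chaotic tunneling in kicked systems [5]. That theorem does not apply to a continuous drive, whose period map is neither polynomial nor everywhere defined. For the driven double well, meromorphic nonintegrability near resonances is known [6], but it gives no connection between the wells. The classical Melnikov horseshoe [7] lies in the separatrix layer, where no noise is needed for a crossing. Here we construct, to our knowledge for the first time in a continuously driven double well, a transverse real-time connection between classically confined orbits.

We begin with $H=p^2/2+V(x,t)$, where $V$ is a real polynomial in $x$. Insert $W=W_0e^{-s/\hbar}$ into the Wigner equation and put $X=\partial s/\partial p$, $P=\partial s/\partial x$. The leading order is a Hamilton–Jacobi equation with the Hamiltonian of Ref. [1],

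$$
H_{aux}=pP-\sum_{n\ge0}\frac{(-1)^nX^{2n+1}}{4^n(2n+1)!}\,\partial_x^{2n+1}V=pP-2\,\mathrm{Im}\,V(x+iX/2,t). \tag{1}
$$

The canonical pairs are $(x,P)$ and $(p,X)$. With $z=x+iX/2$, Hamilton's equations become

$$
\dot z=p-iP/2,\qquad \ddot z=-V'(z,t). \tag{2}
$$

Thus the auxiliary flow is complex classical motion in real time, and the noise is its imaginary part. This is a form of the known double phase space dynamics [8]. Equations (7) and (11) of Ref. [1] are printed with the opposite signs for $\dot p$ and $\dot X$. We use the signs that follow from (1), which recover the classical motion at $X=P=0$.

Our model is that of Ref. [1], $V=ax^4-bx^2+gx\cos\Omega t$ with $a,b>0$. Put $z=\sqrt{b/a}\,q$, measure time in units of $1/\sqrt{2b}$, and shift its origin. Then

$$
\ddot q=q-2q^3+\epsilon\sin\nu t,\qquad \epsilon=\frac{|g|\sqrt a}{2b^{3/2}},\qquad \nu=\frac{\Omega}{\sqrt{2b}}. \tag{3}
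$$

Let $T=2\pi/\nu$, and let $F$ be the time-$T$ map. Distances between solutions are measured in $(q,\dot q)\in\mathbb C^2$. A solution is *regular* on an interval if it does not blow up there.

Write $U=(q^4-q^2)/2$ and $\mathcal E=\dot q^2/2+U(q)$. For $\epsilon=0$ the complex energy $\mathcal E$ is conserved and the auxiliary flow is integrable. The oscillation in the right well with energy $E\in(-1/8,0)$ is

$$
Q(t,E)=\alpha\,\mathrm{dn}(\alpha t,k),\qquad \alpha^2=\frac1{2-k^2},\qquad E=U(\alpha).
$$

It has period $L=2K/\alpha$, and poles at $iB$ modulo $L$ and $2iB$, where $B=K'/\alpha$. Here $K,K'$ are the complete elliptic integrals. All these quantities extend holomorphically to nearby complex $E$.

In terms of the arithmetic-geometric mean, $L=\pi/\mathrm{AGM}(\frac12\sqrt{1+2e},\sqrt e)$ with $e=\sqrt{-2E}$. Hence $dL/dE>0$, and $L$ runs from $\sqrt2\pi$ to $\infty$. Fix an integer $m>\nu/\sqrt2$ and define $E_0$ by $L(E_0)=L_0:=mT$. Put

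$$
B_0=B(E_0),\qquad \ell=\frac{dL}{dE}(E_0),\qquad h^2=\epsilon\,\pi\nu^2\ell\,\mathrm{sech}(\nu B_0).
$$

**Theorem 1.** *For every $\nu>0$, every integer $m>\nu/\sqrt2$ and all sufficiently small $\epsilon>0$, the following hold.*

*(a) Equation (3) has a real hyperbolic $L_0$-periodic solution $\gamma(t)>0$, with Floquet exponent $\Lambda=(h/L_0)(1+O(h))$. Every real solution starting near $\gamma$ stays in the right well forever. The same holds for its mirror image $-\gamma(t-T/2)$ in the left well.*

*(b) There is a complex solution $u(t)$, regular for all real $t$, which approaches $\gamma(t)$ as $t\to-\infty$ and $-\gamma(t-T/2)$ as $t\to+\infty$. The unstable and stable manifolds of these orbits meet transversally along $u$.*

*(c) For each small $\delta>0$ there is an integer $N=2(\Lambda L_0)^{-1}\ln(1/\delta)+O(1)$ with the following property. Given any integers $n_j\ge N$, $j\in\mathbb Z$, set*

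$$
t_0=0,\qquad t_{j+1}=t_j+n_jL_0+T/2,\qquad \bar t_j=(t_j+t_{j+1})/2.
$$

*Then some solution, regular for all real $t$, stays within $\delta$ of $(-1)^ju(t-t_j)$ on $[\bar t_{j-1},\bar t_j]$ for every $j$. At the times $\bar t_j$ it is within $\delta$ of the two real orbits alternately. Periodic sequences give periodic solutions, and the sequences with $n_j\in\{N,N+1\}$ generate a compact invariant set of positive topological entropy.*

A trajectory in (c), started at any $\bar t_j$, has initial noise less than $\delta$.

The proof has five steps. We follow the unstable manifold of $\gamma$ until it reaches $q=0$ at a zero of the drive, and then complete the orbit by reflection, as is usual for reversible systems. The difficulty is that the poles of the solution approach the real time axis on the way. We show that they remain on one side of it, at a distance at least of order $\sqrt\epsilon$.

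*Step 1: a return map that avoids the poles.* Take a bounded complex $\tau$ and $E$ near $E_0$. Consider the solution with the turning point $q(\tau)=\alpha(E)$, $\dot q(\tau)=0$. Near the segment $[\tau,\tau+L_0]$ it equals $Q(t-\tau,E)+O(\epsilon)$, because this segment keeps a fixed distance from the poles.

Since $\ddot Q(0,E_0)\ne0$, the solution has a unique turning point $\tau'=\tau+L(E)+O(\epsilon)$. From $\dot{\mathcal E}=\epsilon\dot q\sin\nu t$, the energy there is

$$
E'=E+\epsilon\int_0^{L_0}\dot Q(t,E_0)\sin\nu(t+\tau)\,dt+O(\epsilon^2+\epsilon|E-E_0|).
$$

The Fourier series

$$
Q=\frac\pi L+\frac{2\pi}L\sum_{n\ge1}\mathrm{sech}\frac{2\pi nB}{L}\,\cos\frac{2\pi nt}{L}
$$

shows that the integral equals $-\pi\nu\,\mathrm{sech}(\nu B_0)\cos\nu\tau$. This is the usual subharmonic Melnikov integral [7]. Introduce $Z=(\psi,y)$ by

$$
\nu\tau=\pi/2+\psi,\qquad E=E_0+hy/(\nu\ell). \tag{4}
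$$

The map $(\tau,E)\mapsto(\tau'-L_0,E')$ becomes

$$
\Phi_h(Z)=Z+hf(Z)+O(h^2),\qquad f(\psi,y)=(y,\sin\psi). \tag{5}
$$

On each bounded subset of $\mathbb C^2$, for small $h$, it is holomorphic and the error is uniform. It is real for real $Z$.

The implicit function theorem, applied to $(\Phi_h-\mathrm{id})/h$, gives a locally unique fixed point $Z_h=O(h)$. This point is real, and its eigenvalues are $1\pm h+O(h^2)$; call the larger one $\lambda$. It defines $\gamma$, with $\Lambda=L_0^{-1}\ln\lambda$. The symmetry $t\mapsto T/2-t$ of (3) and uniqueness give

$$
\gamma(T/2-t)=\gamma(t). \tag{6}
$$

Since $dL/dE\ne0$, Moser's twist theorem [9] preserves a Diophantine invariant curve with energy between $E_0$ and $0$. This curve confines the real solutions near $\gamma$ to $q>0$. The symmetry $q(t)\mapsto-q(t-T/2)$ gives the mirror image, and (a) follows.

*Step 2: the unstable manifold.* The pendulum separatrix

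$$
\Gamma_0(\zeta)=\Big(4\arctan\zeta,\ \frac{4\zeta}{1+\zeta^2}\Big),\qquad|\zeta|<1,
$$

satisfies $\zeta\Gamma_0'=f(\Gamma_0)$. We claim that on any disc $|\zeta|\le r_1<1$ there are holomorphic maps $\Gamma_h$ such that

$$
\Gamma_h(0)=Z_h,\qquad \Phi_h(\Gamma_h(\zeta/\lambda))=\Gamma_h(\zeta),\qquad \Gamma_h\to\Gamma_0\ \text{uniformly as } h\to0. \tag{7}
$$

Statements of this kind are standard [10], and the proof is short. Write $\Phi_h(Z_h+Y)=Z_h+A_hY+h\mathcal N_h(Y)$, where $\mathcal N_h=O(|Y|^2)$ uniformly. Seek $Y=\sum_{n\ge1}c_n\zeta^n$, with $c_1$ an unstable eigenvector tending to $(4,4)$. The remaining coefficients must satisfy

$$
c_n=h(\lambda^n-A_h)^{-1}[\mathcal N_h(Y)]_n,\qquad n\ge2,
$$

where $[\cdot]_n$ is the coefficient of $\zeta^n$. The eigenvectors of $A_h$ remain independent as $h\to0$, and $\lambda^n-\lambda\ge(n-1)h/2$. Hence $\|h(\lambda^n-A_h)^{-1}\|\le C$.

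The equation is therefore a contraction on a small ball in the norm $\sum|c_n|r_0^n$, for a small $r_0$ independent of $h$. Each $c_n$ tends to the corresponding coefficient of $\Gamma_0$, so (7) holds on $|\zeta|\le r_0/2$. The formula $\Gamma_h(\zeta)=\Phi_h^n(\Gamma_h(\lambda^{-n}\zeta))$, with $n=O(1/h)$, extends $\Gamma_h$ to $|\zeta|\le r_1$. Convergence persists because (5) is Euler's scheme for $f$, up to $O(h^2)$, run for a bounded time. By Cauchy's estimates, derivatives also converge on smaller discs.

*Step 3: solutions close to a pole.* Centre the free solution at its pole:

$$
S(w,E)=Q(w+iB(E),E)=-i\alpha\,\mathrm{cs}(\alpha w,k).
$$

It has simple zeros at $w=\pm L(E)/2$. On the rectangle $\mathcal R=\{|\mathrm{Re}\,w|\le\frac34L_0,\ |\mathrm{Im}\,w|\le\frac32B_0\}$, the function $S+i/w$ is holomorphic in $(w,E)$ for $E$ near $E_0$. The singular part does not depend on $E$, so

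$$
|S_E|\le C,\qquad |S_w|\le C|w|^{-2}.
$$

Differentiating $S_w^2/2+U(S)=E$ gives $S_wS_{wE}-S_{ww}S_E=1$. Consequently $q=S(w,\mathcal E)$, $\dot q=S_w(w,\mathcal E)$ solves (3) whenever

$$
\dot w=1-\epsilon S_E\sin\nu t,\qquad \dot{\mathcal E}=\epsilon S_w\sin\nu t. \tag{8}
$$

Take a turning point (4) with $Z$ bounded, and let $\sigma=\tau+iB(E)$ be its unperturbed pole time. The initial data for (8) are $w(\tau)=\tau-\sigma$ and $\mathcal E(\tau)=E$. For $d\ge\epsilon^{3/4}$, let $D$ be the set of $t$ satisfying

$$
|\mathrm{Re}(t-\sigma)|<\tfrac23L_0,\qquad |\mathrm{Im}(t-\sigma)|<\tfrac43B_0,\qquad \mathrm{dist}(\sigma,[\tau,t])>d.
$$

Then the solution is holomorphic on $D$, and

$$
|w-(t-\sigma)|\le C\epsilon,\qquad |\mathcal E-E|\le C\epsilon/d. \tag{9}
$$

To see this, integrate (8) along $[\tau,t]$. The bounds (9) hold as long as $w\in\mathcal R$, $|w|\ge|t-\sigma|/2$ and $\mathcal E$ is near $E_0$, because $\int|t-\sigma|^{-2}|dt|\le4/d$. Since $\epsilon/d\le\epsilon^{1/4}$, these bounds in turn prevent the three conditions from failing. The continuation is single-valued because $D$ is star-shaped about $\tau$.

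*Step 4: the connecting orbit.* Let $\tau(\zeta)$, $E(\zeta)$, $\sigma(\zeta)$ and $q(t;\zeta)$ correspond to the point $\Gamma_h(\zeta)$. By (7),

$$
\nu\sigma(\zeta)\to\pi/2+4\arctan\zeta+i\nu B_0. \tag{10}
$$

Set

$$
\zeta_*=\tan(\pi/8-i\nu B_0/4),\qquad t_*=(m+1)T/2.
$$

Then $|\zeta_*|<1$, $\mathrm{Im}\,\zeta_*<0$ and $t_*-\sigma(\zeta_*)\to L_0/2$. We choose $r_1>|\zeta_*|$.

For $\zeta$ in a fixed small neighbourhood of $\zeta_*$, the segment $[\tau(\zeta),t_*]$ keeps a fixed distance from $\sigma(\zeta)$. Step 3 therefore applies with $d$ fixed. By (9) and (10), $q(t_*;\zeta)$ converges uniformly to a holomorphic function with a simple zero at $\zeta_*$. Hurwitz's theorem gives $\zeta_h\to\zeta_*$ with

$$
q(t_*;\zeta_h)=0,\qquad \partial_\zeta q(t_*;\zeta_h)\ne0. \tag{11}
$$

We must now show that this solution is regular on the real half-line $t\le t_*$. At the zero (11) we have $w=L(\mathcal E)/2$. Hence (9) and (4) give

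$$
\sigma(\zeta_h)=t_*-\frac{L_0}2-\frac{h\,y(\zeta_h)}{2\nu}+O(h^2).
$$

Since $y(\zeta_h)\to2\sin(\pi/4-i\nu B_0/2)$,

$$
\mathrm{Im}\,\sigma(\zeta_h)=\frac{h}{\sqrt2\,\nu}\sinh\frac{\nu B_0}2\,(1+o(1))>\epsilon^{3/4}. \tag{12}
$$

This controls the last pole before $t_*$. The earlier turning points and pole times are

$$
\tau_j=\tau(\lambda^{-j}\zeta)-jL_0,\qquad \sigma_j=\sigma(\lambda^{-j}\zeta)-jL_0,\qquad j\ge0.
$$

For $0\le\varrho\le1$,

$$
\frac d{d\varrho}\,\mathrm{Im}\,4\arctan(\varrho\zeta_*)=\frac{4(1-\varrho^2|\zeta_*|^2)\,\mathrm{Im}\,\zeta_*}{|1+\varrho^2\zeta_*^2|^2}<0.
$$

The convergence in (10) holds with derivatives. So $\mathrm{Im}\,\sigma(\varrho\zeta)$ decreases in $\varrho$ when $h$ is small and $\zeta$ is near $\zeta_h$. Together with (12), this gives, for all $\zeta$ close enough to $\zeta_h$,

$$
\epsilon^{3/4}<\mathrm{Im}\,\sigma_j\le B_0+o(1)\qquad\text{for every } j\ge0. \tag{13}
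$$

By Step 3, the solution with turning point $\tau_j$ is holomorphic on the rectangle

$$
R_j=\{|\mathrm{Re}(t-\sigma_j)|<\tfrac23L_0,\ -\tfrac43B_0<\mathrm{Im}(t-\sigma_j)<-\epsilon^{3/4}\}.
$$

We have $\tau_j-\tau_{j+1}=L_0+O(h)$. Thus $R_j$ and $R_{j+1}$ each contain one half of $[\tau_{j+1},\tau_j]$, and they overlap in a rectangle. By (7) and the definition of $\Phi_h$, the two solutions agree near the midpoint of that segment, and hence on the whole overlap.

By (13), the rectangles cover $(-\infty,t_*]$. So $q(t;\zeta)$ is regular on this half-line. Since $\Gamma_h(\lambda^{-j}\zeta)=Z_h+O(\lambda^{-j})$, it differs from $\gamma$ by $O(e^{\Lambda t})$ as $t\to-\infty$.

Put $u=q(\cdot\,;\zeta_h)$. As $2t_*$ is a multiple of $T$, the reflection $q(t)\mapsto-q(2t_*-t)$ preserves (3). It also preserves the data of $u$ at $t_*$, because $u(t_*)=0$. Therefore $u(t)=-u(2t_*-t)$, and $u$ is regular for all real $t$. By (6), its future limit is $-\gamma(2t_*-t)=-\gamma(t-T/2)$.

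*Step 5: transversality and hopping.* At time $t_*$, the unstable manifold of $\gamma$ has the tangent vector $(\xi,\eta)=\partial_\zeta(q,\dot q)$, evaluated at $\zeta_h$. The reflection maps this manifold to the stable manifold of the mirror orbit, whose tangent is $(-\xi,\eta)$. The two are transverse exactly when $\xi\eta\ne0$.

Equation (11) gives $\xi\ne0$. Since $U'(0)=0$, equations (9), (4) and Cauchy's estimate give

$$
\dot u(t_*)\,\eta=\partial_\zeta\mathcal E(t_*)=\frac h{\nu\ell}\left[\frac{4(1-\zeta_*^2)}{(1+\zeta_*^2)^2}+o(1)\right]\ne0.
$$

This proves (b).

Now fix $\epsilon$. The solution $-u(t-T/2)$ is a transverse connection in the opposite direction. The two periodic orbits and the two connections form a compact invariant set $\mathcal K$, near which $F$ is a diffeomorphism. We use two standard facts [11]:

- A set of this kind, with transverse connections, is hyperbolic.
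- Every pseudo-orbit in a compact hyperbolic set, with sufficiently small jumps of size at most $\mu$, is within $C\mu$ of a locally unique true orbit.

The functions $(-1)^ju(t-t_j)$ solve (3), because $t_j\equiv jT/2 \pmod T$. The future limit of the $j$th is $(-1)^{j+1}\gamma(t-t_{j+1})$, which is also the past limit of the next one. Switching between them at $\bar t_j$ and sampling at multiples of $T$ gives a pseudo-orbit in $\mathcal K$, with jumps at most $Ce^{-\Lambda NL_0/2}$.

Shadowing and continuous dependence over one driving period give the solution in (c), with the stated $N$. Uniqueness makes it periodic when the sequence is periodic.

Finally, take two sequences with values in $\{N,N+1\}$. At their first difference with $j\ge0$, the next hops occur a time $L_0$ apart. For small $\delta$, the solutions are then separated by a fixed distance, since $u(t)\not\equiv u(t-L_0)$. There are thus $2^n$ separated orbit segments of duration at most $n(N+2)L_0+O(1)$, and the entropy is positive. ∎

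We next turn to the barrier-crossing time, with no restriction on the amplitude. Let $q_0$ be a bounded real solution, for example one confined to the left well. Fix any level $M>\sup q_0$, for example one beyond the right well. Let $t_M(\delta)$ be the infimum of the times $t\ge0$ at which $\mathrm{Re}\,q(t)\ge M$ for some solution that is regular on $[0,t]$ and starts at distance less than $\delta$ from $q_0$.

By a *KAM curve* we mean an analytic invariant curve of an iterate of $F$ on which the motion is analytically conjugate to an irrational rotation, with nonzero twist. In analytic coordinates near the curve, that iterate has the form

$$
\theta'=\theta+\omega+\beta(\theta)I+O(I^2),\qquad I'=I+O(I^2), \tag{14}
$$

and the twist is the mean of $\beta$.

**Theorem 2.** *Let $\epsilon\ge0$ and $\nu>0$ be arbitrary, and let $\delta\to0$.*

*(a) If $q_0$ starts on a KAM curve, then $c/\delta\le t_M(\delta)\le C/\delta$ for some constants $c,C>0$.*

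*(b) If $q_0$ is a hyperbolic periodic solution with Floquet exponent $\Lambda>0$, then $t_M(\delta)=\Lambda^{-1}\ln(1/\delta)+O(1)$.*

The upper bounds come from the Schwarz lemma. To apply it, we must first show that blow-up cannot occur before a crossing.

**Lemma.** *If a solution blows up at a real time $t_b>0$, then there are solutions with arbitrarily close initial data that are regular on $[0,t_b]$ and have $\mathrm{Re}\,q(t_b)>M$.*

*Proof.* As in classical treatments of movable singularities, we use the inverse coordinate $v=1/q$ and a modified energy $G=\mathcal E-\epsilon q\sin\nu t$. They satisfy

$$
\dot v^2=-1+v^2+2\epsilon v^3\sin\nu t+2Gv^4,\qquad \dot G=-\epsilon\nu v^{-1}\cos\nu t. \tag{15}
$$

Put $r(G)=\kappa^{-1}(\kappa+|G|)^{-1/4}$, with $\kappa$ large. The constants $C$ below do not depend on $\kappa$ or $G$.

Consider a state $(v_a,G_a)$ at a real time $t_a$, with $r/2\le|v_a|\le3r/2$, where $r=r(G_a)$. Take $v$ as the independent variable on the sector

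$$
\Sigma=\{0<|v|\le2r,\ |\arg(v/v_a)|\le2\pi\}
$$

of the Riemann surface of the logarithm. Integrating first along an arc and then radially gives

$$
\dot v=\pm i\,(1+O(\kappa^{-2})),\qquad |t-t_a|\le Cr,\qquad |G-G_a|\le C\Big(1+\ln\frac{2r}{|v|}\Big). \tag{16}
$$

Indeed, the first bound implies the other two. Those imply $|Gv^4|\le C\kappa^{-4}$, which reproduces the first, so the bounds persist throughout $\Sigma$. It follows that $t$ has a limit $t_p$ as $v\to0$, and

$$
v=\pm i(t-t_p)(1+O(\kappa^{-2}))\qquad\text{on }\Sigma. \tag{17}
$$

Choose $\kappa$ so large that $|v|>r(G)$ initially. Say that an *excursion* begins when $|v|$ falls to $r=r(G)$, and ends when $|v|$ reaches $2r$. During an excursion $\mathrm{Im}\,v$ is monotone, so the path stays in $\Sigma$. A completed excursion lasts at least $r/2$, changes $G$ by at most $C$, and ends with $|v|>r(G)$. Between excursions, $|\dot G|\le C/r(G)$.

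Thus $(\kappa+|G|)^{3/4}$ grows at a rate at most $C\kappa$, both between excursions and on average over each completed one. Before $t_b$, the radii $r$ are therefore bounded below, and there are only finitely many excursions. Outside them, $q$ and $\dot q$ are bounded. Blow-up must then occur during a last excursion, with $v\to0$ and $t_p=t_b$.

Vary $v_a$ in this excursion, keeping $t_a$ and $G_a$ fixed. The limit $t_p$ is holomorphic in $v_a$, and it is nonconstant by (17). By the open mapping theorem, an arbitrarily small variation gives $t_p=t_b+i\mu$, with $\mu\ne0$ small, real and of either sign.

By (17), the new solution has $0<|v|<2r$ on $[t_a,t_b]$, and $v(t_b)=\pm\mu(1+O(\kappa^{-2}))$. A suitable sign of $\mu$ makes $\mathrm{Re}\,q(t_b)$ arbitrarily large. The variation comes from a small change of initial data, because the flow is regular on $[0,t_a]$. ∎

*Proof of Theorem 2.* Let $t<t_M(\delta)$. By the lemma, no solution from the open $\delta$-ball blows up by time $t$. Hence $q(t)$ is holomorphic on that ball, with real part below $M$. The Schwarz lemma for a half-plane shows that every solution $\xi$ of the equation linearized about $q_0$, with unit initial data, satisfies

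$$
|\xi(t)|\le2\,(M-q_0(t))/\delta\qquad(t<t_M(\delta)). \tag{18}
$$

The linearized equation has bounded coefficients, so (18) also gives $|\dot\xi(t)|\le C/\delta$ for $t<t_M(\delta)-1$.

In case (a), $n$ iterates of (14) carry the tangent vector $(0,1)$ to $(\sum_{j<n}\beta(\theta+j\omega),1)$. Its norm grows linearly in $n$, by equidistribution and the nonzero twist. In case (b), an unstable tangent vector grows like $e^{\Lambda t}$. Comparison with (18) proves both upper bounds.

For the lower bound in (a), iterate (14) with complex data. For $n\le c/\delta$ with $c$ small, induction gives $|I_n|\le C\delta$, and $\theta_n$ differs from the angle of $q_0$ by at most $C(n+1)\delta$. In (b), the deviation after each period obeys $\Delta_{n+1}\le\lambda\Delta_n+C\Delta_n^2$ in an adapted norm, where $\lambda>1$ is the modulus of the unstable multiplier. Hence $\Delta_n\le C\lambda^n\delta$ as long as $\lambda^n\delta$ is below a small constant.

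In both cases the solution stays close enough to $q_0$ that $\mathrm{Re}\,q<M$ for the stated time. ∎

The scope of these results is as follows. They concern the auxiliary flow of Ref. [1] and make no claim about quantum tunneling probabilities. The noise in Theorem 1 is weak between hops, but not during them. The admissible range of $\epsilon$ in Theorem 1 has not been computed, so we do not assert that it includes the values $\epsilon\approx0.11$, $\nu\approx1.36$ used in Ref. [1]. Theorem 2 holds at those values too, for any orbit satisfying its hypotheses.

To summarize, noise-induced chaotic hopping has been proved for every driving frequency and all small nonzero amplitudes. It occurs from arbitrarily weak initial noise, between orbits that classical motion cannot connect, and it realizes every sequence of sufficiently long residence times of the form $n_jL_0+T/2$. At any amplitude, arbitrarily weak noise can carry the oscillator across the barrier. The earliest crossing time is inversely proportional to the noise on a KAM curve and logarithmic in it at an unstable periodic orbit.
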